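# On the second-order vanishing viscosity limit for Bayesian posterior mean estimators with nonsmooth and nonconvex priors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Darbon and Langlois described posterior mean denoisers with log-concave priors through a viscous Hamilton–Jacobi equation, and proved that its solution and gradient converge as the viscosity $\epsilon$ vanishes. We prove that the Hessian converges too, almost everywhere, and we allow the regularization term to be a difference of convex functions. For almost every observation, the rescaled posterior tends to a possibly degenerate Gaussian whose covariance is the Jacobian of the maximum a posteriori (MAP) estimator. In particular, the posterior mean and the MAP estimate differ by $o(\sqrt\epsilon)$. No smoothness or nondegeneracy is assumed. Examples show that the exceptional set is necessary, that the rate cannot be improved, and that the result fails for regularization terms whose gradients have any prescribed modulus of continuity weaker than Lipschitz.

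## 1. Introduction

An image corrupted by Gaussian noise can be restored by minimizing an energy, or by averaging against the Gibbs distribution of that energy. This paper determines how the two procedures are related, to second order, at low temperature.

Fix a regularization term $J\colon\mathbb R^n\to\mathbb R\cup\{+\infty\}$, an observation $x\in\mathbb R^n$, and parameters $t,\epsilon>0$. The posterior distribution has density proportional to $\exp\big(-(\frac1{2t}|x-y|^2+J(y))/\epsilon\big)$. Writing $\mathbb E$ for its expectation, the two estimates are
$$
u_{MAP}(x,t)\in\operatorname*{arg\,min}_y\Big\{\frac1{2t}|x-y|^2+J(y)\Big\},\qquad u_{PM}(x,t,\epsilon)=\mathbb E[y].
$$
Let $S_0(x,t)$ be the minimal value above, and put
$$
S_\epsilon(x,t)=-\epsilon\ln\Big((2\pi t\epsilon)^{-n/2}\int e^{-(\frac1{2t}|x-y|^2+J(y))/\epsilon}\,dy\Big).
$$
These are the Lax–Oleinik and Cole–Hopf solutions, for $\epsilon=0$ and $\epsilon>0$ respectively, of the Hamilton–Jacobi (HJ) equation
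$$
\partial_tS_\epsilon+\tfrac12|\nabla S_\epsilon|^2=\tfrac\epsilon2\Delta S_\epsilon,\qquad S_\epsilon(\cdot,0)=J.
$$

For convex $J$, the main theorem of Darbon and Langlois [6, Theorem 3.1] gives $u_{PM}=x-t\nabla S_\epsilon$ and expresses the mean squared error (MSE) as $t\epsilon\,\nabla\cdot u_{PM}$. It also shows that $S_\epsilon\to S_0$, $\nabla S_\epsilon\to\nabla S_0$ and $\epsilon\Delta S_\epsilon\to0$. It does not identify the limit of $\nabla^2S_\epsilon$, which governs the leading term of the MSE.

The case $J(y)=\sum_i|y_i|$ indicates what to expect. Coordinates with $|x_i|>t$ have Gaussian fluctuations of size $\sqrt{t\epsilon}$, while those with $|x_i|<t$ have fluctuations of size $\epsilon$. The limiting covariance is thus the Jacobian of soft thresholding, which is singular on a set of positive measure. A general convex $J$ has no such list of active coordinates. Its Hessian may have a Cantor part, and the posterior may have several widths between $\epsilon$ and $\sqrt\epsilon$, in directions that change with $\epsilon$.

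Three lines of earlier work are relevant. First, the convergence $u_{PM}\to u_{MAP}$ was extended beyond convexity in [15, 19]. The bound $|u_{PM}-u_{MAP}|^2\le nt\epsilon$ of [6] was extended by Morales, Pérez-Aros and Vilches [14] to $\rho$-weakly convex $J$ with $\mu=1/t-\rho>0$. They also obtained the rate $O(\epsilon)$ when $J$ has a Lipschitz Hessian. Contador, Pérez-Aros and Vilches [5] then found the optimal uniform bound
$$
|u_{PM}-u_{MAP}|\le\sqrt{2\epsilon/\mu}\;\Gamma(\tfrac{n+1}2)/\Gamma(\tfrac n2).\tag{1}
$$

Second, the values satisfy $S_\epsilon-S_0=O(\epsilon|\ln\epsilon|)$ for Lipschitz data [4]. Liu, Tran and Yu [12] improved this to $O(\epsilon)$ almost everywhere when the data are also locally semiconcave. Full expansions are known for smooth data in regions of strong regularity [9].

Third, limit laws are classical for smooth potentials [11]. Bochkina and Green [1] found Gaussian and Gamma components in models with boundary constraints, and Michoel [13] studied the asymptotics of the Bayesian lasso. These results use an explicit local form of the potential. To our knowledge, no limit law was available for general convex $J$.

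### 1.1. Contributions

Theorem 3.1 strengthens the vanishing viscosity statement of [6, Theorem 3.1] in both hypothesis and conclusion. For $J$ a difference of convex functions, every $t>0$ and almost every $x$, we prove that
$$
\frac{y-u_{MAP}}{\sqrt{t\epsilon}}\ \longrightarrow\ \mathcal N(0,\nabla u_{MAP})
$$
in distribution and with all moments. It follows that $\nabla^2S_\epsilon\to\nabla^2S_0$ and that the MSE equals $t\epsilon\,\nabla\cdot u_{MAP}+o(\epsilon)$. It also follows that $u_{PM}-u_{MAP}=o(\sqrt\epsilon)$. Hence, for each fixed prior, the order in (1) is attained only on a null set. The restriction $t<1/\rho$ is not needed.

Propositions 4.1–4.3 show that the theorem cannot be extended to every point of twice differentiability, to a faster rate, or to all continuously differentiable $J$. Proposition 4.4 shows that for arbitrary lower semicontinuous $J$ it remains true almost everywhere on the set where $\nabla u_{MAP}$ is invertible.

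The proof adapts several known ideas. Covering by sections of a convex function goes back to Caffarelli and Gutiérrez [2]. We use symmetric sections, which are analogues of the Macbeath regions in [7]. Our lemmas on faces are closely related to the theorem of Caravenna and Daneri [3], which contains their convex case. We prove the versions that we need.

### 1.2. Organization

Section 2 collects background. Section 3 states the main theorem, and Section 4 examines its optimality. Section 5 concludes. The main proof occupies Appendices A–C.

## 2. Background

We write $B$ for the closed unit ball, $\operatorname{vol}$ for Lebesgue measure and $\operatorname{ri}$ for the relative interior. The class of proper, lower semicontinuous convex functions on $\mathbb R^m$ is $\Gamma_0(\mathbb R^m)$. The Fenchel–Legendre transform of $f$ is $f^*$.

**Definition 1 (Alexandrov points).** A point $x$ is an Alexandrov point of a finite convex function $K$ if $K$ is differentiable at $x$ and, for some symmetric matrix $\nabla^2K(x)$,
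$$
K(x+d)=K(x)+\langle\nabla K(x),d\rangle+\tfrac12\langle\nabla^2K(x)d,d\rangle+o(|d|^2).
$$
Almost every point has this property. At such a point, every selection of $\partial K$ is differentiable with derivative $\nabla^2K(x)$ [18, Chapter 13].

**Definition 2 (Epi-convergence).** A sequence $V_j$ epi-converges to $V$ if $\liminf V_j(\eta_j)\ge V(\eta)$ whenever $\eta_j\to\eta$, and if for each $\eta$ some such sequence satisfies $V_j(\eta_j)\to V(\eta)$. We use three facts [18, Theorems 7.6, 7.17 and 11.34].

- Every sequence has an epi-convergent subsequence, and epi-limits of convex functions are convex and lower semicontinuous.
- Suppose the $V_j$ are convex, $V\in\Gamma_0$ and $\operatorname{int}\operatorname{dom}V\neq\varnothing$. Then epi-convergence is equivalent to pointwise convergence on a dense set. It is also equivalent to locally uniform convergence off the boundary of $\operatorname{dom}V$.
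- The map $V\mapsto V^*$ is continuous on $\Gamma_0$ for epi-convergence.

**Definition 3 (Monge–Ampère measure).** For a finite convex $f$ on $\mathbb R^n$ and a Borel set $U$, the set $\partial f(U)$ is measurable, and $U\mapsto\operatorname{vol}\partial f(U)$ is the Monge–Ampère measure of $f$. It is superadditive [16], [8, Lemma 2.9]: for finite convex $f$ and $g$,
$$
\operatorname{vol}\partial(f+g)(U)\ge\operatorname{vol}\partial f(U)+\operatorname{vol}\partial g(U).\tag{2}
$$

**Lemma 2.1 (Integrals of log-concave functions).**

*(i) Let $V\in\Gamma_0(\mathbb R^m)$ tend to $+\infty$ at infinity, with $\operatorname{int}\operatorname{dom}V\ne\varnothing$. If convex functions $V_j$ epi-converge to $V$, then $e^{-V_j}\to e^{-V}$ in $L^1$, and $0<\int e^{-V}<\infty$.*

*(ii) If $V$ is convex on $\mathbb R^n$ and $V(u)=0$, then $\int e^{-cV}\le c^{-n}\int e^{-V}$ for $0<c\le1$.*

*Proof.* (i) Fix $\eta_0\in\operatorname{int}\operatorname{dom}V$ and $R$ such that $V\ge V(\eta_0)+2$ on the sphere $|\eta-\eta_0|=R$. For large $j$, compactness gives $V_j\ge V_j(\eta_0)+1$ on this sphere and $V_j\ge\min V-1$ inside it. By convexity, $V_j(\eta)\ge V_j(\eta_0)+|\eta-\eta_0|/R$ outside it. Dominated convergence applies.

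(ii) Use $V(u+c(y-u))\le cV(y)$ and change variables. ∎

## 3. The second-order vanishing viscosity limit

### 3.1. Set-up

Our assumptions are the following.

- **(A1)** $J=J_1-J_2$, where $J_1\in\Gamma_0(\mathbb R^n)$ and $J_2\colon\mathbb R^n\to\mathbb R$ is convex.
- **(A2)** $\operatorname{int}\operatorname{dom}J\ne\varnothing$.
- **(A3)** $J$ is bounded below. We normalize so that $J\ge0$.

The setting of [6] is the case $J_2=0$. Assumption (A1) also covers lower semicontinuous weakly convex functions, locally semiconcave functions, functions with locally Lipschitz gradient, and finite minima of finite convex functions [10]. A closed convex constraint may be added to any of these.

The function $K=\frac12|\cdot|^2-tS_0(\cdot,t)=(\frac12|\cdot|^2+tJ)^*$ is finite and convex, and every MAP estimate belongs to $\partial K(x)$. Call $x$ *regular* if it is an Alexandrov point of $K$. At a regular point the MAP estimate is unique, and we set
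$$
A=\nabla u_{MAP}(x,t)=I-t\nabla^2S_0(x,t),\qquad z=\frac{y-u_{MAP}(x,t)}{\sqrt{t\epsilon}}.
$$
The matrix $A$ is symmetric and positive semidefinite.

### 3.2. Convergence of the posterior and of the Hessian

**Theorem 3.1 (Second-order vanishing viscosity limit).** *Let $J$ satisfy (A1)–(A3), and let $t>0$. Almost every $x\in\mathbb R^n$ is regular and satisfies (i)–(iii) as $\epsilon\to0$.*

*(i) (Gaussian limit.) For every $h\in\mathbb R^n$,*
$$
\mathbb E\,e^{\langle h,z\rangle}\longrightarrow e^{\frac12\langle Ah,h\rangle}.\tag{3}
$$
*In particular, $z$ converges to $\mathcal N(0,A)$ in distribution and with all moments.*

*(ii) (Posterior mean, covariance and MSE.)*
$$
u_{PM}=u_{MAP}+o(\sqrt\epsilon),\qquad \frac{\operatorname{Cov}(y)}{t\epsilon}=\nabla u_{PM}\longrightarrow\nabla u_{MAP},
$$
$$
\mathbb E|y-u_{PM}|^2=t\epsilon\,\nabla\cdot u_{MAP}+o(\epsilon).
$$

*(iii) (Derivatives of the viscous solution.)*
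$$
\nabla S_\epsilon=\nabla S_0+o(\sqrt\epsilon),\qquad\nabla^2S_\epsilon\to\nabla^2S_0,\qquad\nabla^\ell S_\epsilon=o(\epsilon^{1-\ell/2})\quad(\ell\ge3).
$$

*(iv) (Convergence in norm.) If $J$ is convex and $1\le p<\infty$, then $S_\epsilon(\cdot,t)\to S_0(\cdot,t)$ in $W^{2,p}_{\rm loc}(\mathbb R^n)$, and $\epsilon^{-1/2}(u_{PM}-u_{MAP})\to0$ in $L^p_{\rm loc}(\mathbb R^n)$.*

*Proof.* Part (i) is proved in Appendices A–C. Put $\tau=t\epsilon$ and $K_\epsilon=\frac12|\cdot|^2-tS_\epsilon(\cdot,t)$. Expanding the square in the definition of $S_\epsilon$ gives
$$
\ln\mathbb E\,e^{\langle h,z\rangle}=\tau^{-1}\big(K_\epsilon(x+\sqrt\tau h)-K_\epsilon(x)-\sqrt\tau\langle h,u_{MAP}(x,t)\rangle\big).
$$
Thus $u_{PM}=\nabla K_\epsilon$, the mean of $z$ is $(u_{PM}-u_{MAP})/\sqrt\tau$, and its cumulant of order $\ell\ge2$ is $\tau^{\ell/2-1}\nabla^\ell K_\epsilon(x)$. By (i), the cumulants converge to those of $\mathcal N(0,A)$. This proves (ii) and (iii).

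For convex $J$, we have $0\preceq\nabla u_{PM}\preceq I$ and $|u_{PM}-u_{MAP}|^2\le nt\epsilon$ [6, Proposition 4.4]. Moreover, $u_{MAP}$ is Lipschitz and $S_\epsilon\to S_0$ locally uniformly [6, Theorem 3.1]. Dominated convergence gives (iv). ∎

**Example 1 (Convex constraints).** Let $J$ be the indicator function of any closed convex set with nonempty interior. The posterior is $\mathcal N(x,t\epsilon I)$ conditioned on that set. For almost every $x$, it is asymptotically Gaussian around the projection of $x$, and $A$ is the Jacobian of the projection. For the unit ball and $|x|>1$, this Jacobian has trace $(n-1)/|x|$.

## 4. Optimality of the theorem

### 4.1. The exceptional set and the rate

Theorem 3.1 is not a consequence of twice differentiability at the point $x$ alone.

**Proposition 4.1 (Failure at a regular point).** *Let $n=2$, $t=1$ and $J(y)=\max\{y_1^2,|y_2|\}$. The point $x=0$ is regular with $A=\operatorname{diag}(1/3,0)$, but $\operatorname{Var}(y_1)/\epsilon\to1/2$.*

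*Proof.* For $|x_2|<1$ we have $x_2y_2-J(y)\le-(1-|x_2|)y_1^2$. Using this for the upper bound, and taking $y_2=0$ for the lower bound, we get
$$
x_1^2/6\le K(x)\le x_1^2/(6-4|x_2|).
$$
This proves the first assertion. At $x=0$, put $y=(\sqrt\epsilon\,s,\epsilon w)$. By dominated convergence, the moments of $s$ tend to those of the density proportional to
$$
\int e^{-s^2/2-\max\{s^2,|w|\}}\,dw=2(1+s^2)e^{-3s^2/2}.
$$
Its variance is $(\frac13+\frac13)/(1+\frac13)=\frac12$. ∎

**Proposition 4.2 (No faster rate).** *Let $r(\epsilon)>0$ tend to $0$ as $\epsilon\to0$, and let $n=t=1$. There is a convex $J\in C^2$, with $J\ge0$ and $J''\le2$, such that for almost every $x$,*
$$
\limsup_{\epsilon\to0}\frac{|u_{PM}-u_{MAP}|}{r(\epsilon)\sqrt\epsilon}=\infty.
$$

*Proof.* Put $a_k=2^{-k}$ and $h_0=1$. Choose $0<h_k\le a_k^2h_{k-1}$ so that $\epsilon_k=100h_k^2$ satisfies $r(\epsilon_k)\le a_k^2$. Let
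$$
J(y)=\tfrac12y^2+\sum_{k\ge1}a_kh_k^2\big(1-\cos(y/h_k)\big).
$$
Write $V(y)=\frac12(x-y)^2+J(y)$ and $u=u_{MAP}$, and take $\epsilon=\epsilon_k$. Then $1\le V''\le3$. Integration by parts gives $\mathbb EV'(y)=0$ and $\mathbb E(y-u)^2\le\mathbb E[V'(y)(y-u)]=\epsilon_k$. The posterior density $q$ is unimodal, with maximum at most $\sqrt{3/(2\pi\epsilon_k)}$. Hence $|\mathbb E\sin(y/h_k)|\le h_k\int|q'|<1/4$.

Let $V_k$ be $V$ with the terms of index at least $k$ removed. Then $1\le V_k''\le3$ and $|V_k'''|\le1/h_{k-1}$. Expanding the identity $\mathbb EV'(y)-V'(u)=0$ yields
$$
0=V_k''(u)(u_{PM}-u)+a_kh_k\big(\mathbb E\sin(y/h_k)-\sin(u/h_k)\big)+O(a_k^2h_k).
$$
For large $k$, the quotient in the statement is therefore at least $c/a_k$ whenever $|\sin(u/h_k)|\ge1/2$, where $c>0$ is absolute.

This happens infinitely often for almost every $u$, since $\sin^2(\cdot/h_k)$ converges weakly to $1/2$. Finally, the map $u\mapsto x=u+J'(u)$ is Lipschitz, so it preserves null sets. ∎

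### 4.2. The assumption on the prior

A Lipschitz gradient implies (A1). No weaker modulus of continuity can replace it.

**Proposition 4.3 (Failure without (A1)).** *Let $\omega\colon[0,\infty)\to[0,\infty)$ be concave and nondecreasing, with $\omega(0)=0$ and $\omega(r)/r\to\infty$ as $r\to0$. Let $n=t=1$. There are a nonnegative Lipschitz function $J\in C^1$ with $|J'(a)-J'(b)|\le\omega(|a-b|)$, and a sequence $\epsilon_k\to0$, with the following properties.*

*(i) For every $x$ and every choice of $u_{MAP}$, $|z|\to\infty$ in probability along $\epsilon_k$.*

*(ii) For almost every $x$, $\limsup_k|u_{PM}-u_{MAP}|/\sqrt{\epsilon_k}=\infty$.*

*Proof.* We construct $J=\sum_{k\ge1}g_k$ inductively, with each $g_k$ smooth, periodic and nonnegative. Given the earlier terms, put $V(y)=\frac12(x-y)^2+\sum_{i<k}g_i(y)$. Choose $M>0$, independent of $x$, with $V''\le2M$. Every point $y$ then has a *downhill side*, on which $V(y')\le V(y)+M(y'-y)^2$.

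Choose a smooth $1$-periodic $f\ge0$ such that

- $f(0)=0$, and $f\ge M+2$ at distance at least $1/8$ from $\mathbb Z$;
- $f=M+2$ on $[3/8,5/8]$;
- $\int_{-1/4}^{1/4}e^{-kf}\le e^{-k(2M+3)}$.

Set $g_k=h^2f(\cdot/h)$ and $\epsilon_k=h^2/k$. By concavity of $\omega$,
$$
|g_k'(a)-g_k'(b)|\le C_f\min\{|a-b|,h\}\le C_f\frac h{\omega(h)}\,\omega(|a-b|).
$$
We can therefore choose $h\le2^{-k}$ so that $g_k'$ has modulus $2^{-k}\omega$, $|g_k'|\le2^{-k}$, and $g_k\le2^{-k}\min\{1,\epsilon_1,\dots,\epsilon_{k-1}\}$. Then $J$ has the stated regularity, and $0\le\sum_{i>k}g_i\le\epsilon_k$.

Fix $k$ and a MAP estimate $u$. Comparison with the nearest point of $h\mathbb Z$ on the downhill side of $u$ gives $f(u/h)\le M+1$. Hence $\operatorname{dist}(u,h\mathbb Z)<h/8$.

Let $y_j$ minimize $V$ on $I_j=h[j-\frac14,j+\frac14]$. At $\epsilon=\epsilon_k$, the unnormalized posterior mass of $I_j$ is at most $he^{-V(y_j)/\epsilon_k-k(2M+3)}$. One of the two intervals $h(j\pm[\frac38,\frac58])$ lies downhill from $y_j$, and its mass is at least $\frac h4e^{-V(y_j)/\epsilon_k-k(2M+2)-1}$. Each such interval is used at most twice, so $\bigcup_jI_j$ has probability at most $8e^{1-k}$. Outside this union, $|z|\ge\sqrt k/8$. This proves (i).

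It follows that $\mathbb Ez^2=(u_{PM}-u)^2/\epsilon_k+\partial_xu_{PM}\to\infty$. We have $\partial_xu_{PM}\ge0$, and $u_{PM}-x=-\mathbb EJ'(y)$ is uniformly bounded. Fatou's lemma gives $\liminf_k\partial_xu_{PM}<\infty$ almost everywhere, which proves (ii). ∎

For general priors, such failures are confined to degenerate points, up to a null set.

**Proposition 4.4 (Arbitrary priors at nondegenerate points).** *Let $J\ge0$ be lower semicontinuous, with $\operatorname{vol}\operatorname{dom}J>0$. Then (i)–(iii) of Theorem 3.1 hold at almost every regular point with $\det A>0$.*

*Proof.* Put $\Phi=\frac12|\cdot|^2+tJ$. Then $K^*\le\Phi$, with equality at every MAP estimate. The regular points with $\det A>0$ form a countable union of sets on which $u_{MAP}$ has a Lipschitz inverse. So for almost every such $x$, the point $u=u_{MAP}(x,t)$ is a density point of $\{K^*=\Phi\}$.

With $\tau=t\epsilon$, let $V_\tau(z)=\tau^{-1}\big(K^*(u+\sqrt\tau z)-K^*(u)-\sqrt\tau\langle x,z\rangle\big)$. Its conjugate is $\tau^{-1}\big(K(x+\sqrt\tau h)-K(x)-\sqrt\tau\langle u,h\rangle\big)$, which tends to $\frac12\langle Ah,h\rangle$. By Lemma 2.1,
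$$
e^{\langle h,z\rangle-V_\tau(z)}\to e^{\langle h,z\rangle-\frac12\langle A^{-1}z,z\rangle}\quad\text{in }L^1(dz).
$$
Replacing $K^*$ by $\Phi$ can only decrease the left side. Within any fixed ball, it changes it on a set whose measure tends to zero. The $L^1$ limit is therefore unchanged, and (3) follows. The deduction of (ii) and (iii) is as before. ∎

## 5. Conclusion

For every prior satisfying (A1)–(A3) and almost every observation, the posterior at scale $\sqrt\epsilon$ is determined in the limit by the MAP estimate and its Jacobian. For the HJ equation, this gives almost everywhere convergence of the Hessian. The statement is pointwise in $x$, and by Proposition 4.2 it admits no universal rate. We have not treated non-Gaussian noise, or degenerate points of priors with nonconvex domain.

## Appendix A. Reductions and lemmas for Theorem 3.1

### A.1. Reductions

Replacing $(J,t,\epsilon)$ by $(tJ,1,t\epsilon)$ changes neither the posterior nor $z$. We therefore take $t=1$.

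We may also assume that $D=\operatorname{dom}J$ is bounded. To see this, restrict to $|x|\le R$ and put
$$
G_x(y)=\tfrac12|x-y|^2+J(y)-S_0(x,1)\ge0.
$$
For large $R'$, we have $G_x(y)\ge1+|y|^2/4$ whenever $|y|>R'$. For fixed $x$ and $h$, the integral of $e^{\langle h,z\rangle-G_x/\epsilon}$ over this region is $O(e^{-1/(2\epsilon)})$.

On the other hand, $J$ is continuous on $\operatorname{int}D$ and on each segment joining an interior point to a MAP estimate. Thus $\{G_x<1/4\}$ has nonempty interior, and $\int e^{-G_x/\epsilon}\ge ce^{-1/(4\epsilon)}$. Adding the indicator function of $R'B$ to $J_1$ therefore affects neither $S_0$ nor (3) for $|x|<R$.

For $\gamma\in\mathbb R$ and $u\in D$, define
$$
\Phi_\gamma=\tfrac12|\cdot|^2+J_1+\gamma J_2,\qquad K_\gamma=\Phi_\gamma^*,
$$
$$
F_\gamma(u)=\{p:u\text{ minimizes }\Phi_\gamma-\langle p,\cdot\rangle\},\qquad\mathcal F(u)=\{(\gamma,p):p\in F_\gamma(u)\}.
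$$
The theorem concerns $\gamma=-1$, while $\Phi_\gamma$ is $1$-strongly convex for $\gamma\ge0$. Appendix B treats $\gamma\ge0$, and Appendix C reaches $\gamma=-1$ by analytic continuation.

Since $D$ is bounded, $K_\gamma$ is finite and minimizers always exist. They belong to $\partial K_\gamma(p)$, so they are unique for almost every $p$. Each map $F_\gamma$ has closed graph, and each set $\mathcal F(u)$ is convex. Finally,
$$
\mathcal F(u)+s(1,q)\subset\mathcal F(u)\qquad(s\ge0,\ q\in\partial J_2(u)),\tag{4}
$$
and these subgradients satisfy $|q|\le L$ for a constant $L$ independent of $u\in D$.

### A.2. Faces

**Lemma A.1.** *Let $\gamma_0,\gamma_1\in\mathbb R$, let $B_0,B_1$ be closed balls, and put $C_i(u)=F_{\gamma_i}(u)\cap B_i$. Let $U$ be a Borel set on which $C_0$ and $C_1$ are nonempty. For $0\le s<1$, put*
$$
X_s=\bigcup_{u\in U}\big((1-s)C_0(u)+sC_1(u)\big).
$$
*Then $X_s$ is measurable and $\operatorname{vol}X_s\ge(1-s)^n\operatorname{vol}X_0$.*

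*Proof.* The function $f_i(y)=\max_{p\in B_i}\{\langle p,y\rangle-K_{\gamma_i}(p)\}$ is finite and convex, and $\partial f_i(y)$ is the set of maximizers. The expression in braces is at most $\Phi_{\gamma_i}(y)$, with equality exactly when $p\in F_{\gamma_i}(y)$. Thus $\partial f_i=C_i$ on $U$, and $X_s=\partial((1-s)f_0+sf_1)(U)$. Apply (2). ∎

**Lemma A.2.**

*(i) Fix $\gamma\in\mathbb R$. For almost every $x$, the point $u=\nabla K_\gamma(x)$ satisfies $x\in\operatorname{ri}F_\gamma(u)$ and $(\gamma,x)\in\operatorname{ri}\mathcal F(u)$.*

*(ii) For each rational $\gamma>0$, let $\mathcal G_\gamma\subset\mathbb R^n$ have full measure. For almost every $x$, with $u=\nabla K_{-1}(x)$, the points $(\gamma,p)\in\mathcal F(u)$ with $\gamma\in\mathbb Q_{>0}$ and $p\in\mathcal G_\gamma$ are dense in $\mathcal F(u)\cap\{\gamma>0\}$.*

*Proof.* We consider only points $x$ with a unique minimizer. A ball is called rational if its center and radius are rational.

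(i) Apply Lemma A.1 with $\gamma_0=\gamma_1=\gamma$, rational balls $B_1\subset B_0$, and the compact set $U=\{u:C_1(u)\neq\varnothing\}$. Here $X_s\subset X_0$ by convexity. Letting $s\to0$, we see that almost every point of $X_0$ lies in some $X_s$ with $s>0$. Discard these countably many null sets.

For a remaining $x$, choose $B_1$ with $\varnothing\ne B_1\cap F_\gamma(u)\subset\operatorname{ri}F_\gamma(u)$, and choose $B_0\supset B_1\cup\{x\}$. By uniqueness of $u$, we get $x=(1-s)p_0+sp_1$ with $s>0$, $p_0\in F_\gamma(u)$ and $p_1\in\operatorname{ri}F_\gamma(u)$. Hence $x\in\operatorname{ri}F_\gamma(u)$.

Next, for $0<s\le\frac12$, take
$$
\gamma_0=\gamma-\frac s{1-s},\quad\gamma_1=\gamma+1,\quad B_0=RB,\quad B_1=(R+2L)B,
$$
and $U=\{u:C_0(u)\ne\varnothing\}$. By (4), $C_1$ is nonempty on $U$. Now $X_0=RB$ and $X_s\subset(R+2Ls)B$, so Lemma A.1 gives $\operatorname{vol}(RB\setminus X_s)\to0$ as $s\to0$.

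Since $(1-s)\gamma_0+s\gamma_1=\gamma$, every point of $X_s$ belongs to $F_\gamma(u)$ for some $u\in U$. Thus, for almost every $x$, the projection of $\mathcal F(u)$ on its first coordinate contains a number smaller than $\gamma$. By (4), it also contains all larger numbers. A point of a convex set is relatively interior if its projection is relatively interior to the projected set and it is relatively interior to its fiber [17, Theorem 6.8]. This proves (i).

(ii) We may assume that each $\mathcal G_\gamma$ is $\sigma$-compact. Fix $\gamma_0=-1$, rational balls $B_0,B_1$, and rationals $\gamma_1>0$ and $s\in(0,1)$ with $\gamma_s=(1-s)\gamma_0+s\gamma_1>0$.

Let $U$ consist of those $u$ for which $(1-s)C_0(u)+sC_1(u)$ is nonempty and misses $\mathcal G_{\gamma_s}$. The graphs of $C_0$ and $C_1$ are compact, so $U$ is a compact set minus a $\sigma$-compact set, and is Borel. The set $X_s$ is null, and hence so is $X_0$. Discard these countably many sets $X_0$.

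For a remaining $x$, let $(\gamma_1,p_1)\in\mathcal F(u)$ with $\gamma_1\in\mathbb Q_{>0}$. Take $B_0\ni x$, a small ball $B_1\ni p_1$, and $s$ close to $1$. Since $u\notin U$, we obtain points $(\gamma_s,p)\in\mathcal F(u)$ with $p\in\mathcal G_{\gamma_s}$, arbitrarily close to $(\gamma_1,p_1)$. By (4), such points $(\gamma_1,p_1)$ are dense in $\mathcal F(u)\cap\{\gamma>0\}$. ∎

### A.3. Symmetric sections

Let $\kappa\colon\mathbb R^m\to\mathbb R$ be convex and differentiable. Put
$$
R_x(p)=\kappa(p)-\kappa(x)-\langle\nabla\kappa(x),p-x\rangle,
$$
$$
E(x,\epsilon)=\{d:\kappa(x+d)+\kappa(x-d)-2\kappa(x)\le\epsilon\}.
$$
The set $E(x,\epsilon)$ is a closed, convex, symmetric neighborhood of $0$, increasing in $\epsilon$. We have $E(x,\lambda\epsilon)\subset\lambda E(x,\epsilon)$ for $\lambda\ge1$, and $0\le R_x\le\epsilon$ on $x+E(x,\epsilon)$.

Call $x$ *exposed* if $R_x$ vanishes only at $x$. In that case $\operatorname{diam}E(x,\epsilon)\to0$ as $\epsilon\to0$.

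**Lemma A.3.** *Let $M\ge2$ and $C=8M^2$. If*
$$
p\in x+ME(x,\epsilon)\quad\text{and}\quad R_x\le M\epsilon\ \text{ on }\ p+M^{-1}E(x,\epsilon),\tag{5}
$$
*then $C^{-1}E(x,\epsilon)\subset E(p,\epsilon)\subset CE(x,\epsilon)$. In particular, this holds with $C=32$ whenever $p\in x+\frac12E(x,\epsilon)$.*

*Proof.* The functions $\kappa$ and $R_x$ have the same second differences. Hence (5) gives $M^{-1}E(x,\epsilon)\subset E(p,2M\epsilon)\subset2ME(p,\epsilon)$.

Conversely, let $d\in E(p,\epsilon)$. Then $R_x(p+d)+R_x(p-d)\le(2M+1)\epsilon$. The point $\bar p=x-(p-x)/M$ satisfies $R_x(\bar p)\le\epsilon$, and
$$
x\pm\frac d{M+1}=\frac{(p\pm d)+M\bar p}{M+1}.
$$
By convexity, $d/(M+1)\in E(x,4\epsilon)\subset4E(x,\epsilon)$. The last assertion is the case $M=2$. ∎

Let $Q$ be compact. Call $x\in Q$ *porous* if there is an integer $M\ge2$ such that, for arbitrarily small $\epsilon$, some $p$ satisfies (5) and $(p+M^{-1}E(x,\epsilon))\cap Q=\varnothing$.

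**Lemma A.4.** *If every point of $Q$ is exposed, then the porous points of $Q$ form a null set.*

*Proof.* Fix $M$ and $r>0$, and put $C=8M^2$ and $c=1/(2MC)$. For each point $x$ that is porous with constant $M$, choose $\epsilon_x\le1$ and $p_x$ as in the definition, with $(M+1)E(x,\epsilon_x)\subset rB$. Write $E_x=E(p_x,\epsilon_x)$ and $H_x=p_x+cE_x$. Lemma A.3 gives
$$
H_x\subset(Q+rB)\setminus Q,\qquad x\in p_x+MC\,E_x.
$$

Successively for $j=0,1,\dots$, select a maximal disjoint family among the sets $H_x$ with $2^{-j-1}<\epsilon_x\le2^{-j}$ that miss all previously selected sets. The selected family is countable, because its members have nonempty interior.

Each $H_x$ meets a selected $H_{x'}$ with $\epsilon_x\le2\epsilon_{x'}$. If $q$ is a common point, then Lemma A.3 gives
$$
E_x\subset32E(q,\epsilon_x)\subset64E(q,\epsilon_{x'})\subset2048E_{x'}.
$$
Therefore $x\in p_{x'}+C'E_{x'}$, where $C'$ depends only on $M$. The points under consideration thus have outer measure at most $(C'/c)^m\operatorname{vol}((Q+rB)\setminus Q)$, which tends to $0$ with $r$. ∎

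## Appendix B. Proof of Theorem 3.1(i) for convex potentials

Fix $\gamma\ge0$, and write $\Phi=\Phi_\gamma$, $K=K_\gamma$ and $u=\nabla K$. We prove (3) almost everywhere for the posterior proportional to $e^{-G_x/\epsilon}$, where now $G_x=\Phi+K(x)-\langle x,\cdot\rangle$.

The map $u$ is $1$-Lipschitz. The *face* $F(x)=F_\gamma(u(x))$ is the set on which $K$ agrees with its tangent plane at $x$. It is closed and convex, and it contains no line because $D$ has nonempty interior. Let $L(x)$ be the linear span of $F(x)-x$. By Lemma A.2, there is a Borel set $X$ of full measure consisting of Alexandrov points with $x\in\operatorname{ri}F(x)$.

**Step 1. Directions along the face.** Let $x\in X$ and $h\in L(x)$. For some $r>0$ we have $x\pm rh\in F(x)$. Hence $Ah=0$ and $G_x(y)\ge r|\langle h,y-u(x)\rangle|$. For small $\epsilon$, Lemma 2.1(ii) gives
$$
(1+\sqrt\epsilon/r)^{-n}\le\mathbb E\,e^{\langle h,z\rangle}\le(1-\sqrt\epsilon/r)^{-n}.
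$$
Applying this to $h$ and $2h$, we find $\mathbb E(e^{\langle h,z\rangle}-1)^2\to0$. By the Cauchy–Schwarz inequality, it suffices to prove (3) for $h$ in some linear complement of $L(x)$. If $L(x)=\mathbb R^n$, nothing remains to be proved.

**Step 2. Reduction to a slice.** Let $(q_i)$ be dense in $\mathbb R^n$, and let $p_i(x)$ be the projection of $q_i$ onto $F(x)$. The points $p_i(x)$ are dense in $F(x)$. They are Borel functions of $x$: indeed, $\operatorname{dist}(q,F(x))$ is lower semicontinuous in $x$, and the projection equals $q-\frac12\nabla_q\operatorname{dist}(q,F(x))^2$.

For a projection $P$ onto $k<n$ of the coordinates, let $X_P$ be the set of $x\in X$ for which $P\colon L(x)\to\mathbb R^k$ is bijective. This condition says that the families $(p_i(x)-x)_i$ and $(P(p_i(x)-x))_i$ both have rank $k$, so $X_P$ is Borel. These sets cover all the remaining points.

The subset of $X$ on which (3) fails is also Borel, since by convexity it suffices to test rational $h$. By Fubini's theorem, it is enough to prove (3) almost everywhere on each slice $X_P\cap\{Px=\text{const}\}$. Put $m=n-k$ and write $y=(v,w)\in\mathbb R^m\times\mathbb R^k$, with $Py=w$.

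By the theorems of Lusin and Egorov, such a slice is, up to an $m$-dimensional null set, a countable union of compact sets $Q$ with the following properties.

- The functions $\nabla^2K$ and $p_i$, $i\ge1$, are continuous on $Q$.
- The remainder in Definition 1 is $o(|d|^2)$ uniformly for base points in $Q$.

Let $\kappa$ be the restriction of $K$ to the affine space containing the slice. Every $x\in Q$ is exposed for $\kappa$, because $F(x)$ meets this space only at $x$. By Lemma A.4, it suffices to consider a nonporous point $x\in Q$.

Replace $\Phi$ by $G_x(u(x)+\cdot)$, and translate $Q$, the faces and the $p_i$ by $-x$. We then have
$$
x=u(x)=0,\qquad K\ge K(0)=0,\qquad\Phi\ge\tfrac12|\cdot|^2,\qquad F(0)=\{K=0\},
$$
and $\kappa=K(\cdot,0)$. For $\pi\in\mathbb R^k$, define
$$
\psi^\pi(v)=\min_w\{\Phi(v,w)-\langle\pi,w\rangle\}=K(\cdot,\pi)^*(v),\qquad\psi=\psi^0.
$$
These functions have a common domain. It contains a neighborhood of $0$, because $\kappa$ vanishes only at $0$ and so grows at least linearly.

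Fix $h\in\mathbb R^m$, and put $a=\langle A(h,0),(h,0)\rangle$. Given $\epsilon_j\to0$, it suffices to show that along a subsequence
$$
\mathbb E\,e^{\langle h,v\rangle/\sqrt{\epsilon_j}}\to e^{a/2}.\tag{6}
$$

**Step 3. Affine rescaling.** By John's theorem, there are invertible linear maps $T_j$ with
$$
T_jB\subset E(0,\epsilon_j)\subset\sqrt m\,T_jB.
$$
Since $0$ is exposed, $\|T_j\|\to0$. Set
$$
\kappa_j(\xi)=\frac{\kappa(T_j\xi)}{\epsilon_j},\qquad\psi_j(\eta)=\kappa_j^*(\eta)=\frac{\psi(\epsilon_jT_j^{-\top}\eta)}{\epsilon_j},\qquad e_j=\sqrt{\epsilon_j}\,T_j^{-1}h.
$$
Since $\nabla\kappa$ is $1$-Lipschitz, $\sqrt{\epsilon_j}B\subset E(0,\epsilon_j)$, and so $|e_j|\le\sqrt m|h|$. Pass to a subsequence along which $e_j\to\bar e$ and $\kappa_j$ epi-converges to some $\kappa_\infty$.

Then $\kappa_\infty\ge\kappa_\infty(0)=0$, and $\kappa_\infty\le1$ on $B$. Moreover, $\psi_j$ epi-converges to $\psi_\infty=\kappa_\infty^*$, and $\psi_\infty\ge|\cdot|-1$. Write $\Omega=\operatorname{int}\operatorname{dom}\kappa_\infty$, so that $0\in\Omega$.

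The domain of $\psi_\infty$ contains $0$ and has nonempty interior. Otherwise $\kappa_\infty$ would vanish on a line through $0$. This line would lie in $\Omega$, so $\kappa_j$ would tend to $0$ on it, contradicting $E(0,\epsilon_j)\subset\sqrt m\,T_jB$.

We claim that
$$
\text{every }\xi\in\Omega\text{ is a limit of points }\xi_j\text{ with }x_j:=(T_j\xi_j,0)\in Q.\tag{7}
$$
If not, there is $\rho>0$ such that $T_j(\xi+\rho B)$ misses $Q$ for infinitely many $j$. After decreasing $\rho$, the functions $\kappa_j$ are uniformly bounded on $\xi+\rho B$ for large $j$. The points $p=T_j\xi$ then show that $0$ is porous, with any sufficiently large $M$. This proves (7). Note that $x_j\to0$.

**Step 4. A Gaussian identity for the limit.** Take $\xi$ and $\xi_j$ as in (7). The uniform Taylor expansion on $Q$ and the continuity of $\nabla^2K$ on $Q$ give, for each $s\in\mathbb R$,
$$
\kappa_j(\xi_j+se_j)=\kappa_j(\xi_j)+s\langle\nabla\kappa_j(\xi_j),e_j\rangle+\tfrac12as^2+o(1).
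$$
The coefficients of $s$ are bounded, since the convex functions $\kappa_j$ are uniformly bounded near $\xi$. Thus $\kappa_\infty$ is finite on the line $\xi+\mathbb R\bar e$, and this line lies in $\Omega$. Passing to the limit, we obtain a function $b$ such that
$$
\kappa_\infty(\xi+s\bar e)=\kappa_\infty(\xi)+s\,b(\xi)+\tfrac12as^2\qquad(\xi\in\Omega,\ s\in\mathbb R).\tag{8}
$$

The left side is convex in $\xi$ for every $s$. Dividing by $|s|$ and letting $s\to\pm\infty$ shows that both $b$ and $-b$ are convex. Also $b(0)=0$, because $\kappa_\infty\ge0$. Hence $b=\langle\beta,\cdot\rangle$ for some vector $\beta$.

Both sides of (8) are now closed convex functions of $\xi$ that agree on $\Omega$, the common interior of their domains. They therefore agree everywhere. Taking conjugates at $s=1$ gives
$$
\langle\bar e,\eta\rangle-\psi_\infty(\eta)=\tfrac a2-\psi_\infty(\eta-\beta).\tag{9}
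$$

**Step 5. Integration in $w$.** Suppose $k\ge1$. The set $C=PF(0)$ is closed and convex, contains no line, and has $0$ in its interior. Its support function $\sigma$ therefore tends to infinity at infinity, and its domain has nonempty interior.

Fix $\eta\in\operatorname{int}\operatorname{dom}\psi_\infty$. Let $v_j=\epsilon_jT_j^{-\top}\eta$, and for large $j$ let $w_j$ minimize $\Phi(v_j,\cdot)$. Since $\Phi(v_j,w_j)=\epsilon_j\psi_j(\eta)\to0$, we have $(v_j,w_j)\to0$. Define
$$
\phi_j(\zeta)=\frac{\Phi(v_j,w_j+\epsilon_j\zeta)-\psi(v_j)}{\epsilon_j}.
$$
Its conjugate satisfies
$$
0\le\phi_j^*(\pi)=\frac{\psi(v_j)-\psi^\pi(v_j)-\langle\pi,w_j\rangle}{\epsilon_j}.\tag{10}
$$
We show that $\phi_j^*\to\infty$ outside $C$ and that $\phi_j^*\to0$ on $\operatorname{int}C$.

Let $\pi\notin C$. Since $0\in\operatorname{int}\operatorname{dom}\psi^\pi$, the function $\psi^\pi$ is continuous at $0$, and $K(\cdot,\pi)$ attains its minimum $-\psi^\pi(0)$. This minimum is positive because $\pi\notin C$. The numerator in (10) thus has a positive limit, and $\phi_j^*(\pi)\to\infty$.

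For the second limit, fix $\delta>0$ and choose $\xi\in\Omega$ with $\langle\xi,\eta\rangle-\kappa_\infty(\xi)>\psi_\infty(\eta)-\delta$. For large $j$, the points $x_j$ from (7) satisfy
$$
\langle x_j,(v_j,0)\rangle-K(x_j)\ge\psi(v_j)-\delta\epsilon_j.
$$
Let $\Lambda_j\colon\mathbb R^k\to L(x_j)$ be the inverse of $P$ on $L(x_j)$. If $\pi\in PF(x_j)$, then $x_j+\Lambda_j\pi\in F(x_j)$, and $K$ is affine on this face. Fenchel's inequality at that point gives
$$
\psi^\pi(v_j)\ge\psi(v_j)-\delta\epsilon_j+\langle\Lambda_j\pi,(v_j,0)-u(x_j)\rangle.
$$
By (10), it follows that $0\le\phi_j^*\le\delta+\ell_j$ on $PF(x_j)$, for some linear function $\ell_j$.

Because $p_i(x_j)\to p_i(0)$ for every $i$, each compact subset of $\operatorname{int}C$ lies in $PF(x_j)$ for large $j$. Fix $r>0$ with $rB\subset\operatorname{int}C$. Then $\ell_j\ge-\delta$ on $rB$, so $\|\ell_j\|\le\delta/r$. For $\pi\in\operatorname{int}C$ we obtain $\limsup_j\phi_j^*(\pi)\le\delta(1+|\pi|/r)$. Since $\delta$ is arbitrary, the second limit follows.

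Thus $\phi_j^*$ epi-converges to the indicator function of $C$, and $\phi_j$ epi-converges to $\sigma$. For $\lambda\in\{\frac12,1\}$, put
$$
\rho_{j,\lambda}(\eta)=\epsilon_j^{-k}\int\exp\big(-\lambda\Phi(\epsilon_jT_j^{-\top}\eta,w)/\epsilon_j\big)\,dw.
$$
By Lemma 2.1(i), for every $\eta\in\operatorname{int}\operatorname{dom}\psi_\infty$,
$$
\rho_{j,\lambda}(\eta)=e^{-\lambda\psi_j(\eta)}\int e^{-\lambda\phi_j}\longrightarrow W_\lambda e^{-\lambda\psi_\infty(\eta)},\qquad W_\lambda=\int e^{-\lambda\sigma}\in(0,\infty).\tag{11}
$$
If $k=0$, the same limit holds with $\rho_{j,\lambda}=e^{-\lambda\psi_j}$ and $W_\lambda=1$.

**Step 6. Conclusion.** The functions $\rho_{j,\lambda}$ are log-concave, by Prékopa's theorem on marginals. Given any $\eta\in\mathbb R^m$, choose $\eta_0$ and $s\in(0,1)$ so that both $\eta_0$ and $\eta_s=(1-s)\eta_0+s\eta$ lie in $\operatorname{int}\operatorname{dom}\psi_\infty$. Then
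$$
\rho_{j,1/2}(\eta_s)\ge\rho_{j,1/2}(\eta_0)^{1-s}\rho_{j,1/2}(\eta)^s,
$$
so (11) shows that $\rho_{j,1/2}(\eta)$ is bounded in $j$. Since $\rho_{j,1}\le e^{-\psi_j/2}\rho_{j,1/2}$, it follows that $\rho_{j,1}\to0$ outside $\operatorname{dom}\psi_\infty$. Hence $\rho_{j,1}\to W_1e^{-\psi_\infty}$ almost everywhere.

By (9), the function $\psi_\infty-\langle\bar e,\cdot\rangle$ also tends to infinity at infinity. Lemma 2.1(i) and (9) now give
$$
\mathbb E\,e^{\langle h,v\rangle/\sqrt{\epsilon_j}}=\frac{\int e^{\langle e_j,\eta\rangle}\rho_{j,1}(\eta)\,d\eta}{\int\rho_{j,1}(\eta)\,d\eta}\longrightarrow\frac{\int e^{\langle\bar e,\eta\rangle-\psi_\infty(\eta)}\,d\eta}{\int e^{-\psi_\infty(\eta)}\,d\eta}=e^{a/2}.
$$
This is (6). ∎

## Appendix C. Proof of Theorem 3.1(i) in general

For each rational $\gamma>0$, let $\mathcal G_\gamma$ be the set of full measure on which Appendix B proves (3) for $\Phi_\gamma$. Write $K=K_{-1}$. Let $x$ be a regular point satisfying Lemma A.2(i) with $\gamma=-1$, and Lemma A.2(ii).

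Put $u=\nabla K(x)$ and $\Theta=\operatorname{ri}\mathcal F(u)$. We identify the affine hull of $\Theta$ with some $\mathbb R^d$. Then $\Theta$ is open and convex, contains $(-1,x)$, and meets $\{\gamma>0\}$.

**Step 1. Comparable potentials.** For $\theta=(\gamma,p)$ and $y\in D$, put
$$
G_\theta(y)=\Phi_\gamma(y)-\Phi_\gamma(u)-\langle p,y-u\rangle,\qquad Z_\epsilon(\theta)=\int_De^{-G_\theta/\epsilon}.
$$
For each $y$, the function $\theta\mapsto G_\theta(y)$ is affine and nonnegative on $\Theta$. Hence, on each compact subset of $\Theta$, we have $G_\theta\le C\,G_{\theta'}$ with $C$ independent of $y$, $\theta$ and $\theta'$.

Fix $\theta_1\in\Theta$ with positive first coordinate. The function $G_{\theta_1}$ is convex, vanishes at $u$, and is at least $\frac12|y-u|^2$. By comparison with $G_{\theta_1}$ and Lemma 2.1(ii), there is a constant $M$, locally uniform in $\theta\in\Theta$, such that
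$$
G_\theta(y)\ge\frac{|y-u|^2}M,\qquad Z_{\lambda\epsilon}(\theta)\le(M\lambda)^nZ_\epsilon(\theta)\quad(\lambda\ge1,\ \epsilon>0),\tag{12}
$$
and $M^{-1}\le Z_\epsilon(\theta)/Z_\epsilon(\theta_1)\le M$.

**Step 2. Analytic continuation.** Extend $G_\theta$ affinely to complex $\theta$, and define
$$
\mathcal L_\epsilon(\theta,h)=\frac1{Z_\epsilon(\theta_1)}\int_D\exp\Big(\frac{\langle h,y-u\rangle}{\sqrt\epsilon}-\frac{G_\theta(y)}\epsilon\Big)\,dy
$$
on $(\Theta+i\mathbb R^d)\times\mathbb C^n$, with the pairing extended bilinearly. For real arguments, (12) gives
$$
\frac{\langle h,y-u\rangle}{\sqrt\epsilon}\le\frac{M|h|^2}2+\frac{G_\theta(y)}{2\epsilon}.\tag{13}
$$
By Step 1, the functions $\mathcal L_\epsilon$ are therefore holomorphic and locally bounded, uniformly in $\epsilon$. By Montel's theorem, every sequence tending to $0$ has a subsequence $\epsilon_j$ along which they converge locally uniformly to a holomorphic function $\mathcal L$.

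For $\theta\in\Theta$ we have $\mathcal L(\theta,0)>0$. Thus the symmetric matrix $\Sigma(\theta)=\nabla_h^2\mathcal L(\theta,0)/\mathcal L(\theta,0)$ is real analytic on $\Theta$. By Appendix B, the identity
$$
\mathcal L(\theta,h)=\mathcal L(\theta,0)\exp\big(\tfrac12\langle\Sigma(\theta)h,h\rangle\big)\qquad(h\in\mathbb R^n)
$$
holds at every $\theta=(\gamma,p)\in\Theta$ with $\gamma\in\mathbb Q_{>0}$ and $p\in\mathcal G_\gamma$. By Lemma A.2(ii), these points are dense in the nonempty open set $\Theta\cap\{\gamma>0\}$. By analyticity, the identity holds on all of $\Theta$.

Taking $\theta=(-1,x)$ and $\Sigma=\Sigma(-1,x)$, we conclude that along $\epsilon_j$,
$$
\mathbb E\,e^{\langle h,z\rangle}\to e^{\frac12\langle\Sigma h,h\rangle}\quad\text{locally uniformly in }h.\tag{14}
$$

**Step 3. Identification of the covariance.** For any $x'\in\mathbb R^n$, write $G_{x'}=\Phi_{-1}+K(x')-\langle x',\cdot\rangle\ge0$ and $Z_\epsilon(x')=\int e^{-G_{x'}/\epsilon}$. Then
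$$
G_{x+\sqrt\epsilon h}(y)=G_x(y)-\sqrt\epsilon\langle h,y-u\rangle+\big[K(x+\sqrt\epsilon h)-K(x)-\sqrt\epsilon\langle h,u\rangle\big].\tag{15}
$$
The bracket is nonnegative and equals $\frac\epsilon2\langle Ah,h\rangle+o(\epsilon)$. Hence (14) gives, locally uniformly in $h$,
$$
\frac{Z_{\epsilon_j}(x+\sqrt{\epsilon_j}h)}{Z_{\epsilon_j}(x)}\to\exp\big(\tfrac12\langle(\Sigma-A)h,h\rangle\big).\tag{16}
$$

For $M\in\mathbb N$, let $Q_M$ be the set of regular points $x$ at which (12) holds with $\theta=(-1,x)$ and $u=\nabla K(x)$. By Step 1, these sets cover almost all of $\mathbb R^n$.

Let $x\in Q_M$ and $\lambda=1+|h|^2$. By (13), (15) and nonnegativity,
$$
G_{x+\sqrt\epsilon h}\ge\frac{G_{x+\sqrt\epsilon h}}\lambda\ge\frac{G_x}{2\lambda}-\frac{M\epsilon}2.
$$
Together with (12), this gives
$$
Z_\epsilon(x+\sqrt\epsilon h)\le e^{M/2}\big(2M(1+|h|^2)\big)^nZ_\epsilon(x)\qquad(x\in Q_M).\tag{17}
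$$

After discarding one more null set, we may assume that, for some $M$, our point $x$ belongs to $Q_M$ and is a density point of its closure. Every $h$ is then a limit of vectors $h_j$ with $x+\sqrt{\epsilon_j}h_j\in Q_M$. Apply (17) at $x$ with the vector $h_j$, and at $x+\sqrt{\epsilon_j}h_j$ with the vector $-h_j$. By (16),
$$
\exp\big(\tfrac12|\langle(\Sigma-A)h,h\rangle|\big)\le e^{M/2}\big(2M(1+|h|^2)\big)^n\qquad(h\in\mathbb R^n).
$$
Letting $h$ tend to infinity along rays shows that $\Sigma=A$.

None of the discarded null sets depends on the sequence $\epsilon_j$. Hence (3) holds as $\epsilon\to0$ for almost every $x$. ∎
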